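\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Reconstructing the degree sequence of an arbitrary graph from a partial deck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A card of a graph is a subgraph obtained by deleting one vertex. We prove that, for fixed $k$ and large $n$, the degree sequence of every $n$-vertex graph is determined by any $n-k$ of its cards. This confirms a conjecture of Groenland, Guggiari and Scott. For graphs of average degree $d$ we show that $n/(1000d)$ cards may be missing, where the previous bound had order $n/d^3$. Some dependence on $d$ is necessary: graphs with different maximum degrees can share all but an arbitrarily small fraction of their cards.
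\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Deleting a vertex $v$ from a graph $G$ leaves the \emph{card} $G-v$, and the unlabelled cards, counted with multiplicity, form the \emph{deck} of $G$. The Reconstruction Conjecture of Kelly and Ulam \cite{K57,U60} asserts that a graph with at least three vertices is determined by its deck; see \cite{BH77} for background.

The number of edges and the degree sequence are easy to read from a full deck, but the counting breaks down when cards are lost. A parameter of an $n$-vertex graph $G$ is \emph{reconstructible from any $n-k$ cards} if it takes the same value on every graph having $n-k$ cards in common with $G$. The following results are known.
\begin{itemize}
\item Myrvold \cite{M92} reconstructed the degree sequence from any $n-1$ cards, for $n\ge7$.
\item Brown and Fenner \cite{BF18} reconstructed the number of edges from any $n-2$ cards, for $n\ge 29$. Groenland, Guggiari and Scott \cite{GGS} showed that any $n-\frac1{20}\sqrt n$ cards suffice when $n$ is large.
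\item Groenland, Johnston, Kupavskii, Meeks, Scott and Tan \cite{GJKMST} reconstructed the degree sequence of a graph with average degree at most $d$ when at most $n/(10^4d^3)$ cards are missing.
\end{itemize}

It was conjectured in \cite{GGS} that the degree sequence of a large graph survives the loss of any constant number of cards. The theorem of \cite{GJKMST} gives this for average degree up to order $n^{1/3}$, but for general graphs even the case of two missing cards was open. Our main result proves the conjecture.

\begin{theorem}\label{thm:main}
For every $k\in\N$ there is an $n_0$ such that the degree sequence of every graph on $n\ge n_0$ vertices is reconstructible from any $n-k$ cards.
\end{theorem}

For sparse graphs we reduce the dependence on $d$ in \cite{GJKMST} from cubic to linear.

\begin{theorem}\label{thm:sparse}
Let $G$ have $n\ge3$ vertices and average degree at most $d$, where $d\ge1$. If $k\le n/(1000d)$, then the degree sequence of $G$ is reconstructible from any $n-k$ cards.
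\end{theorem}

One might hope for a common strengthening, in which $\eps n$ cards may be missing from the deck of any graph. Bowler, Brown and Fenner \cite{BBF10} conjectured that slightly more than $2n/3$ cards even determine the graph. Ivanov \cite{I26} recently refuted this with non-isomorphic graphs that share $(1-\eps)n$ cards, but his pairs have equal degree sequences. We adapt his construction to show that the common strengthening is false too.

\begin{theorem}\label{thm:example}
For every sufficiently large $d$ there are arbitrarily large $n$ and pairs of $n$-vertex bipartite graphs, with average degree at most $d$ and different maximum degrees, that have at least $\bigl(1-3\sqrt{\log\log d/\log d}\,\bigr)n$ cards in common.
\end{theorem}

The idea behind Theorem~\ref{thm:main} is as follows. If two graphs differ in only $k$ cards, then their normalised degree statistics differ by $O(1/n)$. The rescaled difference tends to a functional $T$ that obeys the product rule. On the other hand, averaging over a deleted vertex turns $T$ into a signed sum of $2k$ point evaluations. We find coordinates in which deleting a vertex is a translation, and show that these two properties then force $T=0$.

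We prove Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}. Section~\ref{sec:poly} contains the statement about translations, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from it. We prove Theorem~\ref{thm:example} and pose some questions in Section~\ref{sec:concl}.

\subsection{Notation}
Throughout, $G$ and $H$ are $n$-vertex graphs with $n-k$ cards in common. Thus there are $k$-sets $M\subseteq V(G)$ and $M'\subseteq V(H)$, and a bijection $v\mapsto v'$ between their complements, with $G-v\cong H-v'$. We write $d_G(v)$ or $d(v)$ for a degree, and $d_t(G)$ and $d_{<t}(G)$ for the numbers of vertices of degree $t$ and of degree less than $t$. We let $A_{uv}$ be $1$ if $uv$ is an edge and $0$ otherwise, and write $[m]=\{1,\dots,m\}$.

\section{Sparse graphs}\label{sec:sparse}

A missing vertex of large degree has a large effect on the usual counts. We suppress this effect by deleting a random set of vertices, with a bias that can be computed from what remains.

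\begin{lemma}\label{lem:gibbs}
Let $G$ have average degree at most $D$, and choose $S\subseteq V(G)$ with probability proportional to $2^{e(G-S)/D}$. Then $\E|S|\ge n/3$, and every vertex $u$ satisfies $\P(u\in S)\le\frac12$ and $d(u)\P(u\in S)\le D$.
\end{lemma}
\begin{proof}
Given $S\setminus\{u\}$, the probability that $u\in S$ is $1/(1+2^{b/D})$, where $b$ is the number of neighbours of $u$ outside $S$. This lies between $1/(1+2^{d(u)/D})$ and $\frac12$. Since $1/(1+2^y)$ is convex and decreasing for $y\ge0$, we get $\E|S|\ge n/3$. Given $u\in S$, each neighbour of $u$ is outside $S$ with probability at least $\frac12$. Using $1+2^y\ge2y$, we find
\[
\tfrac12 d(u)\P(u\in S)\le\E[b\one_{u\in S}]=\E\frac{b}{1+2^{b/D}}\le\frac D2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The case $k=0$ is classical, so let $k\ge1$. Counting edges on the common cards gives $(n-k-2)e(H)\le(n-k)e(G)$. Hence both graphs have average degree at most $D=1.01d$, and $kD\le n/990$. The interval $[n/18,n/9]$ contains more than $36D$ integers, whose sum exceeds $2nD$. So it contains an integer $g$ that is not a degree in $G$ or in $H$.

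First fix $t<g$. Let $S\subseteq V(G)$ have size $m\ge n/4$. For a vertex $s$, let $a_s$ and $b_s$ count its neighbours inside and outside $S$, and let $r_s=|S\setminus\{s\}|$. Put $\psi_s(a)=0$ if $a<0$ or $a+b_s\ge g$, and otherwise define $\psi_s(a)$ recursively by
\[
(r_s-a)\psi_s(a)+a\psi_s(a-1)=m\one_{a+b_s=t}.
\]
In this range $r_s-a\ge m-g\ge\max(m/2,a)$, so $|\psi_s|\le2$. The displayed equation also holds when $a+b_s>g$. For $v\in S$ let
\[
X(S,v)=\sum_{s\ne v}\psi_s(a_s-A_{sv}).
\]
As no vertex has degree $g$, we have $\sum_{v\in S}X(S,v)=m\,d_t(G)$. Moreover $X(S,v)$ is within $4d(v)+2$ of $\sum_s\psi_s(a_s)$, and the vertices of $S$ have average degree at most $4D$. Therefore
\[
|X(S,v)-d_t(G)|\le4d(v)+20D.
\]

Let $\bar X$ be the average of $X(S,v)$ over pairs with $|S|\ge n/4$ and $v\in S\setminus M$, weighted by $2^{e(G-S)/D}$. Both $X(S,v)$ and its weight are determined by the card $G-v$ and its subset $S\setminus\{v\}$. So $\bar X$ takes the same value for $G$ and $H$. The errors $X(S,v)-d_t(G)$ sum to zero over $v\in S$, and so Lemma~\ref{lem:gibbs} gives
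\[
|\bar X-d_t(G)|\le\frac{\sum_{u\in M}\P(u\in S)(4d(u)+20D)}{\E\bigl[|S\setminus M|\one_{|S|\ge n/4}\bigr]}\le\frac{14kD}{n/12-k}<\frac12.
\]
The same holds for $H$, and hence $d_t(G)=d_t(H)$.

For $t\ge g$ we round and induct, as in \cite{GGS,GJKMST}. Let $V_t$ be the set of vertices of degree $t$ in $G$, so that $|V_t|\le18D$. Then
\[
\sum_{v\notin M}d_{<t}(G-v)=(n-k-1)d_{<t}(G)+t\,d_t(G)+\sum_{u\in M}\bigl(\one_{d(u)<t}-|N(u)\cap V_t|\bigr),
\]
and the last sum lies in $[-18kD,k]$. The same holds for $H$, with the same left-hand side. If $d_{<t}(G)=d_{<t}(H)$, it follows that $t|d_t(G)-d_t(H)|\le19kD<t$, and so $d_t(G)=d_t(H)$.
\end{proof}

\section{Polynomials and derivations}\label{sec:poly}

Let $\cH$ be a separable real Hilbert space and $\eta$ a bounded random vector in $\cH$. Suppose that we are given closed subspaces $\cT_m\subseteq\cH^{\otimes m}$, with $\cT_0=\mathbb R$ and $\E\eta^{\otimes m}\in\cT_m$. Assume that the family $\cT=(\cT_m)$ is closed under permuting indices, taking tensor products, and contracting indices of one tensor with indices of another. Let $\cR$ be the algebra of polynomials
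\[
\Phi(z)=\sum_{m\le r}\langle\theta_m,z^{\otimes m}\rangle\qquad(r\in\N,\ \theta_m\in\cT_m).
\]
The operator $\cA\Phi(z)=\E\Phi(z+\eta)$ preserves $\cR$. Since $1-\cA$ lowers degrees, $\cA$ has inverse $\sum_{j\ge0}(1-\cA)^j$.

Given finitely many points $z_i\in\cH$ and real numbers $c_i$, put $\nu(\Phi)=\sum_ic_i\Phi(z_i)$ and $T=\nu\cA^{-1}$. On polynomials of bounded degree, $T$ is continuous in the coefficients.

\begin{proposition}\label{prop:key}
Suppose that every finite-dimensional subspace of $\cH$ contains only finitely many differences of two points of the support of $\eta$. Suppose also that there is a $z_0\in\cH$ with
\begin{equation}\label{eq:leibniz}
T(\Phi\Psi)=\Phi(z_0)\,T\Psi+\Psi(z_0)\,T\Phi\qquad\text{for all }\Phi,\Psi\in\cR.
\end{equation}
Then $T=0$.
\end{proposition}

\begin{proof}
Let $(\lambda_b)_{b\in I}$ be the distinct positive eigenvalues of $\Sigma=\E\,\eta\otimes\eta$, and let $P_b$ be the projections onto the corresponding finite-dimensional eigenspaces. Each $P_b$ is a Hilbert--Schmidt limit of polynomials in $\Sigma$ without constant term, so $P_b\in\cT_2$. Put $P_0=1-\sum_{b\in I}P_b$, and note that $P_0\eta=0$ almost surely.

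A \emph{monomial} is a member of $\cR$ that is homogeneous of some degree $\alpha_b$ in $P_bz$ for each $b\in I\cup\{0\}$, with only finitely many $\alpha_b$ non-zero. Applying the projections to the coefficients expresses every member of $\cR$ as a convergent sum of monomials. Suppose that $T\ne0$, and let $f$ be a monomial of least degree $r$ with $Tf\ne0$. By \eqref{eq:leibniz} we have $T1=0$, so $r\ge1$.

\medskip\noindent\emph{Step 1: a recursion for $T$.}
For a finitely supported real sequence $\ell=(\ell_b)_{b\in I}$, put
\[
P_\ell=\sum_b\ell_bP_b,\qquad q_\ell(z)=\langle z,P_\ell z\rangle,\qquad g_\ell(z)=2\langle z,P_\ell\eta\rangle+q_\ell(\eta),
\]
so that $q_\ell(z+\eta)=q_\ell(z)+g_\ell(z)$. Let $\cL$ consist of those $\ell$ for which $Tq_\ell=0$, $\E g_\ell(z_0)=0$ and $q_\ell(z_i)=q_\ell(z_0)$ for all $i$. This space has finite codimension. For $\ell\in\cL$ and $\Phi\in\cR$, the relation $\nu=T\cA$ gives
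\[
0=\nu\bigl((q_\ell-q_\ell(z_0))\Phi\bigr)=T\bigl((q_\ell-q_\ell(z_0))\cA\Phi\bigr)+T\bigl(\E[g_\ell(z)\Phi(z+\eta)]\bigr).
\]
The first term on the right vanishes by \eqref{eq:leibniz}, and hence so does the second. Taking $\Phi=1$ gives $T(\E g_\ell)=0$, so \eqref{eq:leibniz} yields $T(\Phi\,\E g_\ell)=0$ for all $\Phi$. Therefore $T$ annihilates
\[
\E\bigl[g_\ell(z)(\Phi(z+\eta)-\Phi(z))\bigr].
\]
If $\Phi$ is a monomial, the part of top degree in this expression is $2\langle\nabla\Phi(z),\Sigma P_\ell z\rangle=2(\ell\cdot\alpha)\Phi$, where $\ell\cdot\alpha=\sum_{b\in I}\ell_b\lambda_b\alpha_b$. Thus
\begin{equation}\label{eq:euler}
2(\ell\cdot\alpha)\,T\Phi=-T\Phi',\qquad\deg\Phi'<\deg\Phi.
\end{equation}
Each term of $\Phi'$ arises from $\Phi$ by replacing some copies of $z$ by $\eta$, multiplying by $2\langle z,P_\ell\eta\rangle$ or $q_\ell(\eta)$, and taking the expectation.

The finitely supported real sequences $\alpha$ on $I$ with $\ell\cdot\alpha=0$ for all $\ell\in\cL$ form a finite-dimensional space. Let $I_0$ be the union of their supports, a finite set. Call the indices in $I_0\cup\{0\}$ \emph{low} and the others \emph{high}. A polynomial is low, or high, if it depends only on the corresponding coordinates $P_bz$. Its \emph{low degree} is its degree in the low coordinates.

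If $\alpha_b\ne0$ for some high $b$, then there is an $\ell\in\cL$ that vanishes on $I_0$ and has $\ell\cdot\alpha\ne0$. Indeed, otherwise the functional $\ell\mapsto\ell\cdot\alpha$ on $\cL$ would be a combination of the coordinates in $I_0$. Changing $\alpha$ on $I_0$ would then make it orthogonal to $\cL$, contrary to the definition of $I_0$. For such an $\ell$, the low degree of $\Phi'$ is at most that of $\Phi$. Induction on the degree using \eqref{eq:euler}, and the minimality of $r$ for monomials with no high factor, now give
\begin{equation}\label{eq:lowdeg}
T\Phi=0\quad\text{whenever $\Phi$ has low degree less than $r$.}
\end{equation}

\medskip\noindent\emph{Step 2: the random variables $D_b=\|P_b\eta\|^2$ span a finite-dimensional space.}
If $\Theta\in\cR$ is high, then $\cA\Theta$ and $\cA(\Theta f)-f\cA\Theta$ have low degree less than $r$. By \eqref{eq:leibniz} and \eqref{eq:lowdeg},
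\[
\nu(\Theta f)=T\cA(\Theta f)=\E\Theta(z_0+\eta)\cdot Tf.
\]
Applying this to $\Theta^2$, we see that if $\Theta$ vanishes at the points of $\nu$, then $\Theta(z_0+\eta)=0$ almost surely. So the random variables $\Theta(z_0+\eta)$, with $\Theta$ high, form a finite-dimensional space $\cV$, which contains the constants.

The spaces $\cV_b=\{\langle y,P_b\eta\rangle:y\in\cH\}$, for $b\in I$, are mutually orthogonal in $L^2$. Hence only finitely many of them meet a given finite-dimensional space non-trivially. Let $b$ be high with $\cV_b\cap\cV=0$. For every $c\in I$, the vector $\theta=P_b\E[D_c\eta]$ lies in $\cT_1$, so $\langle\theta,\eta\rangle\in\cV_b\cap\cV$. This forces $\theta=0$. Consequently $Y_b=\langle z_0,P_b\eta\rangle$ is orthogonal to every $D_c$.

Taking $\Theta(z)=\|P_bz\|^2$ shows that $2Y_b+D_b\in\cV$. So $Y_b$ lies in the projection of $\cV$ onto the orthogonal complement of all the $D_c$. This projection is finite-dimensional and $Y_b\in\cV_b$, so $Y_b=0$ for all but finitely many $b$. Thus $D_b\in\cV$ for all but finitely many $b$.

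\medskip\noindent\emph{Step 3: removing the high coordinates.}
By Step 2, we can add to the definition of $\cL$ the condition that $q_\ell(\eta)=0$ almost surely, and $\cL$ still has finite codimension. Do so, and redefine $I_0$, low and high accordingly. When $\ell\in\cL$ vanishes on $I_0$, every term of $\Phi'$ now contains the high factor $\langle z,P_\ell\eta\rangle$. By induction using \eqref{eq:euler}, $T$ vanishes on every monomial with a high factor. Hence $f$ is low, and $T\Phi$ is unchanged when the high coordinates in $\Phi$ are set to zero.

\medskip\noindent\emph{Step 4: replacing $\eta$ by a finitely supported vector.}
Let $P=\sum_{b\in I_0}P_b$, a projection of finite rank. Let $Q$ be the sum of the high projections, and $Q_N$ the sum of the first $N$ of them. Let $\eta'$ be an independent copy of $\eta$. Consider
\[
\omega(z,y)=\Theta(z)\,h(\|Q_N(z-y)\|^2),
\]
where $\Theta\in\cR$ is high and $h$ is a polynomial in one variable. For low $\Phi\in\cR$, the function $\Psi(z)=\E[\omega(z,\eta')\Phi(z-\eta')]$ lies in $\cR$. Step 3 gives
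\begin{equation}\label{eq:decode}
\nu(\Psi)=T\cA\Psi=T\bigl(\E[\omega(\eta,\eta')\Phi(z+P(\eta-\eta'))]\bigr).
\end{equation}
The two ends of \eqref{eq:decode} are continuous under pointwise convergence of $\omega$ that is bounded on bounded sets. Approximate the exponential and the reciprocal by polynomials, and then let $N\to\infty$. We find that they are also equal for
\[
\omega_\beta(z,y)=\frac{\exp(-\beta\|Q(z-y)\|^2)}{\E\exp(-\beta\|Q(z-\eta)\|^2)}\qquad(\beta>0).
\]
Let $\sigma_\beta$ be the law of $P(\eta-\eta')$ when $(\eta,\eta')$ is reweighted by the probability density $\omega_\beta(\eta,\eta')$. Its moment tensors lie in $\cT$, by the same approximation. Since $\omega_\beta(z,\cdot)$ is a probability density for every $z$, there are a constant $C$ and a ball $B$, independent of $\beta$, such that $\sigma=\sigma_\beta$ satisfies
\begin{equation}\label{eq:measure}
\Bigl|T\Bigl(\int\Phi(z+\delta)\,d\sigma(\delta)\Bigr)\Bigr|\le C\sup_B|\Phi|\qquad\text{for all low }\Phi\in\cR.
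\end{equation}

Let $\sigma$ be a subsequential weak limit of $\sigma_\beta$ as $\beta\to\infty$. It also has moments in $\cT$ and satisfies \eqref{eq:measure}. We claim that $\sigma$ has finite support. Fix $y$ in the support of $\eta$. Every neighbourhood of $y$ has positive probability, so under the density $\omega_\beta(y,\cdot)$ we have $Q(y-\eta')\to0$ in probability. If points $y_j$ of the support satisfy $Q(y-y_j)\to0$, then any limit point of $P(y-y_j)$ is a difference of two points of the support, and lies in the range of $P$. There are only finitely many such differences, and the claim follows by dominated convergence.

\medskip\noindent\emph{Step 5: the contradiction.}
For a polynomial $h(X)$, put
\[
\Lambda(h)=T\Bigl(\int h(f(z+\delta))\,d\sigma(\delta)\Bigr).
\]
The minimality of $r$ gives $\Lambda(X)=Tf\ne0$. By \eqref{eq:measure}, there is an $R$ such that $|\Lambda(h)|\le C\sup_{[-R,R]}|h|$ for all $h$.

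Partition the support of $\sigma$ into classes $U$ of atoms of equal mass. Choose a polynomial $h_0$ that is $1$ at $0$ and vanishes at the other squared distances between atoms. Then $\int h_0(\|P(z-\delta)\|^2)\,d\sigma(\delta)$ is a member of $\cR$ whose value at each atom is the mass of that atom. By interpolation, the indicator of $U$ agrees with a member of $\cR$ on the support of $\sigma$. So the counting measure on $U$ has moments in $\cT$. By Newton's identities, the coefficients of
\[
\chi_U(X)=\prod_{\delta\in U}\bigl(X-f(z+\delta)\bigr)
\]
lie in $\cR$. Let $\chi_U^0$ and $\dot\chi_U$ be obtained by evaluating these coefficients at $z_0$ and by applying $T$ to them, respectively. The sum $\sum_{\delta\in U}h(f(z+\delta))=\frac1{2\pi i}\oint h\chi_U'/\chi_U$, taken around a large circle, is a polynomial in the coefficients. By \eqref{eq:leibniz} and the chain rule, $T$ sends it to
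\[
\frac1{2\pi i}\oint h\,\bigl(\dot\chi_U/\chi_U^0\bigr)'=-\frac1{2\pi i}\oint h'\,\dot\chi_U/\chi_U^0.
\]
Thus $\Lambda(h)=0$ whenever $h'$ is divisible by $\prod_U\chi_U^0$. The polynomial multiples of a non-zero polynomial are dense in $L^1[-R,R]$, so such $h$ approximate $X$ uniformly on $[-R,R]$. This gives $\Lambda(X)=0$, a contradiction.
\end{proof}

\section{Degree sequence reconstruction}\label{sec:main}

Suppose that Theorem~\ref{thm:main} fails for some $k$. Then there are pairs $G,H$, of order $n$ tending to infinity, with $n-k$ common cards and different degree sequences. By the theorem of Groenland, Guggiari and Scott quoted in the introduction \cite[Theorem 1.2]{GGS}, we may assume that $e(G)=e(H)$. Hence $d_G(v)=d_H(v')$ for every $v\notin M$.

List $M$ as $u_1,\dots,u_k$ and $M'$ as $u_{k+1},\dots,u_{2k}$. Let $K_i$ be the card of $u_i$ and $t_i$ its degree, each taken in its own graph. Put $c_i=1$ for $i\le k$ and $c_i=-1$ for $i>k$. Choose $t=t(n)$ with $d_t(G)\ne d_t(H)$. Let $\bar\Z=\Z\cup\{\infty\}$ be the one-point compactification of $\Z$, and pass to a subsequence on which each $t_i-t$ converges to some $y_i\in\bar\Z$. Since $\sum_{y_i=0}c_i\ne0$, there is a polynomial $p_0$ with
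\begin{equation}\label{eq:signal}
\sum_{y_i\ne\infty}c_i\,p_0(y_i)\ne0.
\end{equation}

\subsection{Passing to a limit}

We use the graph limit theorem of Lov\'asz and Szegedy \cite{LS06} in its version with vertex marks.

\begin{lemma}\label{lem:graphon}
Take a sequence of graphs with orders tending to infinity and with vertices marked by points of a compact metric space. There are a subsequence, a standard probability space $(\Omega,\mu)$, a symmetric measurable $W:\Omega^2\to[0,1]$ and a measurable marking of $\Omega$ with the following property. For each $m$, the marked subgraph on $m$ uniformly random distinct vertices converges in distribution to the marked graph on $m$ independent points $s_l\in\Omega$, with edges chosen independently with probabilities $W(s_l,s_{l'})$.
\end{lemma}

Indeed, the sampling distributions converge along a subsequence by compactness. The limit is a dissociated exchangeable array with the marks on its diagonal, and the Aldous--Hoover theorem gives the stated form; see \cite[Chapter 7]{Kal} and \cite{DJ}.

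Use one common card to identify $V(H)$ with $V(G)$, so that the graphs differ only in edges at one vertex. Mark a vertex $s$ of $G$ by $(x_0(s),\dots,x_{2k}(s))\in\bar\Z^{2k+1}$, where
\[
x_0(s)=d_G(s)-t\qquad\text{and}\qquad x_i(s)=d_{K_i}(s)-t.
\]
At the exceptional vertex and at the $u_i$, we instead set all coordinates equal to $x_0(s)$. Then $|x_i-x_0|\le2$. Lemma~\ref{lem:graphon} gives $W$ and functions $x_i:\Omega\to\bar\Z$. These are all finite on $\Omega_0=\{x_0\ne\infty\}$, where they differ from $x_0$ by at most $2$, and all infinite elsewhere.

Write $\nabla\phi(x)=\phi(x)-\phi(x-1)$. A function $\phi$ on $\Z$ is \emph{$\eps$-smooth with majorant $\phi^*$} if $|\nabla^j\phi|\le\eps^j\phi^*$ for all $j\ge0$. The product of an $\eps$-smooth and an $\eps'$-smooth function is $((1+\eps)(1+\eps')-1)$-smooth, with the product of the majorants as majorant.

A \emph{test graph} is a graph $F$ on $[m]$ in which each vertex $l$ has an $\eps_l$-smooth label $\phi_l$, where $\prod_l(1+\eps_l)\le\frac32$. We require that $\phi_l$ and $\phi_l^*$ are either both the constant $1$ or both tend to $0$ at infinity, and we extend them continuously to $\bar\Z$. A test graph defines the parameter
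\[
\Phi(K)=\E\Bigl[\prod_{ll'\in E(F)}A_{s_ls_{l'}}\prod_l\phi_l(d_K(s_l)-t)\Bigr],
\]
where $s_1,\dots,s_m$ are uniformly random distinct vertices of $K$. For any graph parameter $\Phi$, let $\cA\Phi(K)$ be the average of $\Phi(K-v)$ over $v\in V(K)$.

In the limit, define
\[
(\cA^j\Phi)(x_i)=\E\Bigl[\prod_{ll'\in E(F)}W(s_l,s_{l'})\prod_l\phi_l\Bigl(x_i(s_l)-\sum_{a\le j}\xi_{la}\Bigr)\Bigr].
\]
Here $s_1,\dots,s_m,v_1,\dots,v_j$ are independent points of $\Omega$ and, given these, the $\xi_{la}$ are independent Bernoulli variables with means $W(s_l,v_a)$. By Lemma~\ref{lem:graphon}, we have $\Phi(G)\to\Phi(x_0)$ and $\cA^j\Phi(K_i)\to(\cA^j\Phi)(x_i)$.

\begin{lemma}\label{lem:T}
For every test graph the limit $T\Phi=\lim n(\Phi(G)-\Phi(H))$ exists, and
\begin{equation}\label{eq:T}
T\Phi=\sum_{j\ge0}\sum_{i=1}^{2k}c_i\bigl((1-\cA)^j\Phi\bigr)(x_i),\qquad|T\Phi|\le4k\max_i\prod_l\int\phi_l^*(x_i)\,d\mu.
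\end{equation}
If the disjoint union $\Phi\sqcup\Psi$ of two test graphs is a test graph, then
\begin{equation}\label{eq:product}
T(\Phi\sqcup\Psi)=\Phi(x_0)\,T\Psi+\Psi(x_0)\,T\Phi.
\end{equation}
\end{lemma}
\begin{proof}
Deleting $v$ subtracts $(A_{s_lv})_l$ from the arguments of the labels. So $(1-\cA)^j\Phi(K)$ is obtained from the formula for $\Phi(K)$ by applying $j$ operators $1-\prod_l(1-A_{s_lv}\nabla_l)$ to $\prod_l\phi_l$. Here $\nabla_l$ acts on the $l$th argument, and $v$ runs over $j$ further random distinct vertices. On expanding, we see that the integrand is at most
\begin{equation}\label{eq:dominate}
\Bigl(\prod_l(1+\eps_l)-1\Bigr)^j\prod_l\phi_l^*\le2^{-j}\prod_l\phi_l^*
\end{equation}
in absolute value. The same bound holds in the limit.

Every graph parameter $\Psi$ satisfies $n(\cA\Psi(G)-\cA\Psi(H))=\sum_ic_i\Psi(K_i)$, because the common cards cancel. Apply this to the identity
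\[
\Phi=\cA\sum_{j<J}(1-\cA)^j\Phi+(1-\cA)^J\Phi
\]
with $J=\lfloor n/2\rfloor$. Now \eqref{eq:T} follows from \eqref{eq:dominate} and dominated convergence.

On $n$-vertex graphs, the product $\Phi\Psi$ is a convex combination of $\Phi\sqcup\Psi$ and finitely many test graphs formed by identifying vertices of the two factors. The coefficients depend only on $n$, and all but the first are $O(1/n)$. Hence $n(\Phi\Psi(G)-\Phi\Psi(H))\to T(\Phi\sqcup\Psi)$, which gives \eqref{eq:product}.
\end{proof}

For a single vertex with label $\phi$, the equality of the degrees of $v$ and $v'$ gives
\begin{equation}\label{eq:single}
T\Phi=\sum_ic_i\phi(y_i).
\end{equation}

\subsection{Polynomial labels}

For $L\in\N$, let $\chi_L(y)=(6(y-\sin y)/y^3)^L$. This entire function has $\chi_L(0)=1$, and on the real line it is positive and of order $(1+|y|)^{-2L}$. For real $y$ and complex $w$ it satisfies $|\chi_L(y+w)|\le C_Le^{3L|w|}\chi_L(y)$. Cauchy's estimate for the $j$th derivative, on circles of radius $j$, shows that for $R\ge1$ the function $x\mapsto\chi_L((x-y)/R)$ is $O_L(1/R)$-smooth and is its own majorant.

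Consequently, let $p$ be a polynomial, $2L>\deg p$ and $\eps>0$. Then for all large $R$, the label $p(x)\chi_L(x/R)$ is $\eps$-smooth with majorant $C(1+|x|)^{\deg p}\chi_L(x/R)$, where $C$ does not depend on $R$.

\begin{lemma}\label{lem:moments}
All moments of $x_0$ on $\Omega_0$ are finite.
\end{lemma}
\begin{proof}
If not, there is an $N$ such that $\mu(x_0=y)\ge|y|^{-N}$ for infinitely many $y\in\Z$. Asymptotics in this proof are as $|y|\to\infty$ through such values. Let $\psi(x)$ be the multiple of $\chi_{N+1}((x-y)/\sqrt{|y|})$ with $\int\psi(x_0)\,d\mu=1$. Then $\psi$ is $o(1)$-smooth with majorant $\psi$, so $\int\psi(x_i)\,d\mu=1+o(1)$ for each $i$. Also $\psi(y_i)=O(|y|^N|y|^{-N-1})=o(1)$.

By \eqref{eq:signal}, we can fix a $\frac14$-smooth label $\phi(x)=p_0(x)\chi_L(x/R)$ with $\sum_ic_i\phi(y_i)\ne0$. Let $\Phi_j$ be the star with centre labelled $\nabla^j\phi$ and $j$ leaves labelled $\psi$. Then $T\Phi_0\ne0$ by \eqref{eq:single}. For fixed $j$, \eqref{eq:T} gives
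\begin{equation}\label{eq:stars}
|T\Phi_j|\le(4k+o(1))\,4^{-j}\sup\phi^*.
\end{equation}

Let $\Psi_j(K)$ be the average of $\psi(d_K(v)-t)\Phi_j(K-v)$ over $v\in V(K)$. Since $v$ and $v'$ have the same card and the same degree,
\[
T\Psi_j=\sum_ic_i\psi(y_i)\Phi_j(x_i)=o(1).
\]
On the other hand, deleting $v$ replaces a label $\phi_l$ at $s_l$ by $\phi_l-A_{s_lv}\nabla\phi_l$. Therefore $\Psi_j$ equals $\Phi_j\sqcup\Psi-\Phi_{j+1}$, where $\Psi$ is a single vertex labelled $\psi$, plus a signed sum of boundedly many test graphs containing a label $\nabla\psi$. This label has majorant $o(1)\psi$, so these test graphs contribute $o(1)$ to $T\Psi_j$ by \eqref{eq:T}. By \eqref{eq:product} and \eqref{eq:single}, we have $T(\Phi_j\sqcup\Psi)=T\Phi_j+o(1)$.

It follows that $T\Phi_{j+1}=T\Phi_j+o(1)$ for each fixed $j$. As $T\Phi_0$ does not depend on $y$, \eqref{eq:stars} now gives $T\Phi_0=0$, a contradiction.
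\end{proof}

We can now let $R\to\infty$ in the labels $p(x)\chi_L(x/R)$. By Lemma~\ref{lem:moments} and \eqref{eq:dominate}, dominated convergence applies to the series in \eqref{eq:T}. So this series defines $T$ for all graphs whose labels are $1$ or of the form $p\one_\Z$, with $p$ a polynomial, and \eqref{eq:product} and \eqref{eq:single} remain true. In particular, $T$ does not vanish on the single vertex labelled $p_0\one_\Z$.

\subsection{Deletion as a translation}

Take a graph with $m$ pairwise non-adjacent roots and some flagged vertices. Multiply $W$ over its edges and $\one_{\Omega_0}$ over its flagged vertices, and integrate out the non-roots. We call the resulting function on $\Omega^m$ a \emph{rooted density}, as in \cite{L12}, and let $\cD_m$ be the closed span of these functions in $L^2(\Omega^m)$.

Rooted densities are closed under products, permuting variables, adding dummy variables and integrating out variables. Hence so are the bounded members of the spaces $\cD_m$. Moreover $W\in\cD_2$. Indeed, the operator powers $W^j$ with $j\ge2$ are rooted densities of paths, and the operators $W(1-(1-W^2)^N)$ converge to $W$ in Hilbert--Schmidt norm.

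Let $\cF$ be the $\sigma$-algebra on $\Omega_0$ generated by the bounded functions $Wh=\int W(\cdot,v)h(v)\,dv$ with $h\in L^2(\Omega)$. Up to null sets, $W(s,v)$ is $\cF$-measurable in $s\in\Omega_0$, and rooted densities on $\Omega_0^m$ are $\cF^{\otimes m}$-measurable.

Consider the positive semidefinite kernel $\exp(\int W(s,v)W(s',v)\,dv)$ on $\Omega_0^2$. Expanding the exponential shows that its null space is the orthogonal complement of the polynomials in the functions $Wh$. These polynomials are dense in $L^2(\cF)$. So the projections $\Pi_N$ onto its eigenspaces with eigenvalue at least $1/N$ converge strongly to the identity on $L^2(\cF)$. Each $\Pi_N$ has a bounded kernel. This kernel lies in $\cD_2$, since $\Pi_N$ is a Hilbert--Schmidt limit of polynomials, without constant term, in the operator above.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a sequence $a=(a_1,a_2,\dots)$, define polynomials $B_j(a)$ by
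\[
\sum_{j\ge0}B_j(a)X^j=\exp\Bigl(\sum_{j\ge1}\frac{(-1)^{j-1}}{j}a_jX^j\Bigr).
\]
Each $a_j$ is in turn a polynomial in $B_1,\dots,B_j$. Let $\mathcal K$ be the space of functions $z(s,j)$ on $\Omega_0\times\N$ for which each $z(\cdot,j)$ is $\cF$-measurable with all moments finite. Write $z(s)$ for the sequence $(z(s,j))_j$. By Lemma~\ref{lem:moments}, we can define $z_0,\dots,z_{2k}\in\mathcal K$ by
\[
B_j(z_i(s))=\E\Bigl[\binom{-x_i}{j}\Bigm|\cF\Bigr](s).
\]
Up to constant factors, these are conditional factorial cumulants of $-x_i$. Subtracting from $x_i$ an independent Bernoulli variable with mean $w$ multiplies the generating series by $1+wX$, and so adds $(w^j)_j$ to $z_i(s)$. Accordingly, we put $\eta(s,j)=W(s,v)^j$, where $v$ is a random point of $\Omega$.

Let $\cR^+$ be the algebra of functions on $\mathcal K$ spanned by
\begin{equation}\label{eq:Rplus}
\Phi(z)=\int_{\Omega_0^m}g(s_1,\dots,s_m)\prod_lp_l(z(s_l)),
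\end{equation}
where $g\in\cD_m$ is bounded and the $p_l$ are polynomials in finitely many variables. On $\cR^+$ define $\cA\Phi(z)=\E\Phi(z+\eta)$, $\nu(\Phi)=\sum_{i=1}^{2k}c_i\Phi(z_i)$ and $T=\nu\cA^{-1}$.

Suppose that $g$ is a rooted density and $p_l=B_{j_l}$ for all $l$. Then $\cA^j\Phi(z_i)$ equals $(\cA^j\Phi)(x_i)$ for the corresponding graph, with root labels $\binom{-x}{j_l}\one_\Z$. So our two definitions of $T$ agree. Hence \eqref{eq:leibniz} holds for pairs of these special functions, and $T$ is non-zero on one of them.

We next extend \eqref{eq:leibniz} to $\cR^+$. The value $T\Phi$ is a linear combination of the expectations of $\Phi$ at the points $z_i+\eta_1+\dots+\eta_j$, where $j\le\deg\Phi$ and the $\eta_a$ are independent copies of $\eta$. Therefore both $T$ and the rule \eqref{eq:leibniz} pass to pointwise limits of bounded degree, provided that the convergence is bounded on these points for each $j$. By Cauchy--Schwarz, the following two operations give such limits in \eqref{eq:Rplus}:
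\begin{itemize}
\item replacing a factor $p(z(s_l))$ of $p_l(z(s_l))$ by $\int\Pi_N(s_l,s)p(z(s))\,ds$, and letting $N\to\infty$;
\item approximating $g$ in $L^2$ by linear combinations of rooted densities.
\end{itemize}
The first operation moves a factor to a new variable of integration. Write each $p_l$ in terms of the $B_j$, and move factors until every variable carries just one $B_j$. Then apply the second operation. This shows that every member of $\cR^+$ is an iterated limit of linear combinations of special functions, so \eqref{eq:leibniz} holds on $\cR^+$. Moving the factors $z(s,j)$ instead shows that $T$ is non-zero on some function
\begin{equation}\label{eq:multilinear}
\int_{\Omega_0^m}g(s_1,\dots,s_m)\prod_lz(s_l,j_l)\qquad(g\in\cD_m\text{ bounded}).
\end{equation}

Give $\N$ a finite measure with positive weights that decay quickly enough for $z_0,\dots,z_{2k}$ to lie in $\cH=L^2(\Omega_0\times\N)$. Then $\eta$ is bounded in $\cH$. Let $\cT_m$ consist of the tensors whose components, for each fixed $j_1,\dots,j_m$, are restrictions of members of $\cD_m$. These spaces contain the moments of $\eta$ and have the closure properties required in Section~\ref{sec:poly}. Linear combinations of the functions \eqref{eq:multilinear} are dense in each degree of $\cR$. So $T$ satisfies \eqref{eq:leibniz} on $\cR$ and is not zero there.

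It remains to check the hypothesis on differences in Proposition~\ref{prop:key}. The support of $\eta$ lies in the closed set of vectors $(w(s)^j)_{s,j}$, where $w:\Omega_0\to[0,1]$ is measurable. Define a linear map $J:L^\infty(\Omega_0\times[0,1])\to\cH$ by
\[
Jh(s,j)=\int_0^1j\tau^{j-1}h(s,\tau)\,d\tau.
\]
It is injective by the Weierstrass theorem, and it sends $\one_{\tau<w(s)}$ to $(w(s)^j)_{s,j}$. Thus every difference of two points of the support is the image of a $\{0,\pm1\}$-valued function. A finite-dimensional space contains only finitely many such functions: a maximal independent set of them generates a finite partition, and all of them are constant on its parts. So Proposition~\ref{prop:key} applies and gives $T=0$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that a constant number of missing cards never hides the degree sequence of a large graph. We now show that a small linear number can do so. The mechanism is due to Ivanov \cite{I26}: an arrangement of consecutive sizes has a parity, which is lost when a deletion makes two sizes equal. We spread each size over a row of vertex classes, which allows the degrees to detect the parity.

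\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $q\ge3$, and view $X=[q]\times[q^2]$ as a grid with $q$ rows. Call a subset of $X$ a \emph{staircase} if its row sizes are a permutation of $1,\dots,q$, and call it even or odd according to that permutation. Let $Y$ be the family of even staircases and $s=\binom{q+1}2$. Then $s\le|Y|\le q!\,q^{2s}\le q^{2q^2}$. Fix any integer $p\ge|Y|$.

For $Z\subseteq X$, define a bipartite graph $G(Z)$ as follows. Each $x\in X$ has a class of $p-\one_{x\in Z}$ vertices. Each $B\in Y$ is a further vertex, joined to the whole class of every $x\notin B$. The average degree is at most $2|Y|$. Permuting the rows evenly, and the points within each row arbitrarily, preserves $Y$. Applying such a permutation to $Z$ therefore gives an isomorphic graph.

Let $G=G(Z_0)$ and $H=G(Z_1)$, where $Z_0$ is an even staircase and $Z_1$ is an odd one. Both have $n=pq^3-s+|Y|\ge pq^3$ vertices. In $G(Z)$, the vertex $B$ has degree $p(q^3-s)-|Z\setminus B|$, and the vertices outside $Y$ have degree at most $p$. So $G$ has maximum degree $p(q^3-s)$, while $H$ has smaller maximum degree.

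Let $Z$ be $Z_0$ or $Z_1$, and let $x\notin Z$ lie in the row where $Z$ has $j<q$ points. Deleting a vertex from the class of $x$ gives $G(Z\cup\{x\})$. The set $Z\cup\{x\}$ has two rows of equal size, and exchanging them corrects the parity of any permutation of the rows. So the isomorphism type of this card depends only on $j$, and each graph has $p(q^2-j)$ such cards. This leaves at most
\[
|Y|+pq^2+p\binom q2\le2pq^2\le\frac{2n}q
\]
cards unmatched. Finally, choose $q$ maximal with $2q^{2q^2}\le d$, so that $q=(1+o(1))\sqrt{\log d/\log\log d}$.
\end{proof}

The two graphs in this proof have the same number of edges. So they do not answer the question from \cite{GGS} of whether the number of edges is always reconstructible from $(1-\eps)n$ cards, for some fixed $\eps>0$.

The correct dependence on $d$ remains open. By Theorems~\ref{thm:sparse} and~\ref{thm:example}, the fraction of cards that may be lost is at least of order $1/d$ and at most of order $\sqrt{\log\log d/\log d}$. For general graphs, Theorem~\ref{thm:main} lets the number of missing cards tend to infinity with $n$, but the compactness argument gives no rate. A positive answer to the following question would largely close both gaps.

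\begin{problem}
Are there constants $c,C>0$ such that, for all $d\ge2$, the degree sequence of an $n$-vertex graph with average degree at most $d$ is reconstructible whenever $n\ge3$ and at most $cn/(\log d)^C$ cards are missing?
\end{problem}

\end{document}
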